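\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\tilde}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}

\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of Spherical Schr\"odinger Operators]{A Short Proof of the
Eigenvalue Asymptotics for Perturbed Spherical Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schr\"odinger operators, Bessel operators, Pr\"ufer angle, inverse spectral theory}
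\subjclass[2020]{Primary 34L20, 34B30; Secondary 34A55, 34C10}

\begin{abstract}
We give a short real-variable proof of the eigenvalue asymptotics of Kostenko, Sakhnovich,
and Teschl for spherical Schr\"odinger operators with a perturbation satisfying
$x q(x)\in L^1(0,1)$. It uses no estimates for Bessel functions and yields a sharper error
term, which has no logarithmic weight at $l=-\frac12$. We also derive their three uniqueness
results by one common argument.
\end{abstract}

\maketitle

\section{Introduction}

The radial motion of a quantum particle in a ball with a central potential is governed by
\be\label{tau}
\tau=-\frac{d^2}{dx^2}+V(x),\qquad V(x)=\frac{l(l+1)}{x^2}+q(x),\qquad x\in(0,1).
\ee
The basic question is how far $q$ moves the large eigenvalues. For $q\in L^2(0,1)$ it was
studied by Guillot and Ralston \cite{gr}, Carlson \cite{car}, and Serier \cite{se}.
Albeverio, Hryniv, and Mykytyuk \cite{ahm} admitted distributional potentials for integer $l$,
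and Zhornitskaya and Serov \cite{zs} considered $q\in L^1(0,1)$ for real $l\ge-\frac12$.

Our starting point is the theorem of Kostenko, Sakhnovich, and Teschl \cite[Thm.~2.5]{kst},
which covers all $l\ge-\frac12$ and includes Coulomb singularities. Let $\ti q=|q|$ if
$l>-\frac12$ and $\ti q(x)=(1-\log x)|q(x)|$ if $l=-\frac12$. The theorem says that for
$x\ti q(x)\in L^1(0,1)$ the Dirichlet eigenvalues obey
\be\label{kstbound}
\mu_n=\big(j_{l+\frac12,n}+\eps_n\big)^2,\qquad
\eps_n=O\left(\int_0^1\frac{y\ti q(y)}{1+ny}\,dy\right),
\ee
where $j_{l+1/2,n}$ is the $n$th positive zero of the Bessel function $J_{l+1/2}$, and that
the same error bound holds for Robin conditions. The proof in \cite{kst} iterates the Green
function of the Bessel equation. This requires uniform bounds for that function and its
derivative at complex energies, obtained from expansions of Bessel, Neumann, and Hankel
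functions in three regimes, with separate arguments for $l=-\frac12$. The eigenvalues are then
located by sign changes and counted by Rouch\'e's theorem. An approach through Krein strings
\cite[Sect.~3]{kt} recovers the leading term only, and recent work such as \cite{dll,xybx}
continues to rely on \cite{kst} for the error term.

We will work at real energies $k^2$ and compare the Pr\"ufer angles of the perturbed and the
unperturbed solution. Both solutions are comparable to $x^{l+1}$ for $x\le1/k$, and their
Pr\"ufer radii change by at most a bounded factor for $x\ge1/k$. These two crude bounds,
inserted into the Wronskian, already give
\be\label{delta}
\eps_n=O(\delta(n)),\qquad
\delta(k)=\frac1k\int_0^1\min(1,ky)^{2l+2}\,|q(y)|\,dy.
\ee
The angle also keeps track of the index $n$, and all boundary conditions are handled at once.
Since $2l+2\ge1$, we have
\be\label{compare}
\delta(k)\le\int_0^1\min(y,k^{-1})|q(y)|\,dy\le2\int_0^1\frac{y|q(y)|}{1+ky}\,dy,
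\ee
so \eqref{delta} contains \eqref{kstbound} and shows that the logarithm in the error term is
not needed.

Afterwards we prove the uniqueness theorem \cite[Thm.~2.8]{kst}, again without Bessel
functions and without quoting the Borg--Marchenko theorem. Complex energies, and the appendix,
are needed only for this second result.

The tools are classical. Iteration starting from $x^{l+1}$ is standard in scattering theory
\cite{new}. Pr\"ufer's transformation \cite{pr} was used for eigenvalue asymptotics at singular
endpoints by Atkinson and Fulton \cite{af}. Our identity \eqref{sine} is a finite interval
version of the integral formula for the scattering phase shift (see \cite{cal}), and the link
between Wronskians and differences of Pr\"ufer angles underlies \cite{gst,krt}. The uniqueness
proof follows the method of Levinson \cite{levi} and Bennewitz \cite{ben}; see \cite{et} for
its use with singular endpoints. What we add is the observation that the elementary bound
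\eqref{envelope} can replace all Green function estimates in the proof of \eqref{kstbound}.

\section{The perturbed spherical Schr\"odinger operator}

We work under the assumptions of \cite{kst}.

\begin{hypothesis}\label{hyp}
We have $l\ge-\frac12$, the function $q$ is real-valued, and $x\ti q(x)\in L^1(0,1)$.
\end{hypothesis}

By \eqref{compare} and dominated convergence, $\delta(k)\to0$ as $k\to\infty$. We write
$W(f,g)=fg'-f'g$. The letter $C$ denotes constants depending only on $l$ and $q$.

\begin{lemma}\label{lemphi}
Assume Hypothesis~\ref{hyp}. The equation $\tau f=zf$ has a solution
$\phi(z,x)=x^{l+1}v(z,x)$, where $v$ is continuous on $\C\times[0,1]$, entire in $z$, real for
real $z$, and satisfies
\begin{align}\label{vprime}
x^{2l+2}v'(z,x)&=\int_0^x y^{2l+2}(q(y)-z)v(z,y)\,dy,\\ \label{vbound}
|v(z,x)-1|&\le\exp\left(\frac{|z|x^2}{4}+C\int_0^x y\ti q(y)\,dy\right)-1.
\end{align}
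\end{lemma}

\begin{proof}
For $f=x^{l+1}v$ the equation reads $(x^{2l+2}v')'=x^{2l+2}(q-z)v$. By Fubini's theorem, both
this and \eqref{vprime} hold for a continuous solution of
\be\label{volterra}
v(x)=1+\int_0^x K(x,y)(q(y)-z)v(y)\,dy,\qquad K(x,y)=\int_y^x\Big(\frac ys\Big)^{2l+2}ds.
\ee
We have $0\le K(x,y)\le y\log(x/y)$, and also $K(x,y)\le y/(2l+1)$ if $l>-\frac12$. Hence for
$x\le X\le1$ the kernel in \eqref{volterra} is dominated by $g(y)=K(X,y)(|z|+|q(y)|)$, and
\[
\int_0^X g(y)\,dy\le\frac{|z|X^2}{4}+C\int_0^X y\ti q(y)\,dy.
\]
The $m$th term of the Neumann series for \eqref{volterra} is a real polynomial in $z$ which,
by induction, is bounded by $(\int_0^x g)^m/m!$. Summing over $m$ proves all claims.
\end{proof}

Let $\phi_1$, $\phi_2$ be these solutions for $(q_1,z_1)$, $(q_2,z_2)$ and the same $l$. Their
Wronskian $x^{2l+2}W(v_1,v_2)$ tends to $0$ as $x\to0$ by \eqref{vprime}. Therefore
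\be\label{lagrange}
W(\phi_1,\phi_2)(x)=\int_0^x(q_2-q_1+z_1-z_2)\,\phi_1\phi_2\,dy.
\ee

For $\beta\in\R\cup\{\infty\}$ let $H^\beta$ be the restriction of the maximal operator of
$\tau$ in $L^2(0,1)$ by the conditions
\be\label{bc}
\lim_{x\to0}x^l\big((l+1)f(x)-xf'(x)\big)=0\quad(\text{if } l<\tfrac12),\qquad
f'(1)+\beta f(1)=0,
\ee
where $\beta=\infty$ stands for $f(1)=0$. We use two textbook facts, valid for any real
potential $V\in L^1_{\mathrm{loc}}(0,1]$.

\begin{itemize}
\item[(W)] (Weyl; \cite[Sect.~9.2]{te}.) If $\tau$ is limit point at $0$, the condition at $1$
alone defines a self-adjoint operator. If $\tau$ is limit circle at $0$, one obtains a
self-adjoint operator by adding the condition $\lim_{x\to0}W(u,f)=0$, where $u\ne0$ is a real
solution at a real energy.
\item[(S)] (Sturm; \cite[Sect.~14]{wd}.) Suppose that at every real energy some real solution
has finitely many zeros. Then the spectrum of such an operator consists of simple eigenvalues
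$\lam_0<\lam_1<\cdots\to\infty$, and the eigenfunction for $\lam_n$ has exactly $n$ zeros in
$(0,1)$.
\end{itemize}

The next lemma checks that they apply.

\begin{lemma}\label{lemsa}
Assume Hypothesis~\ref{hyp}. Then $H^\beta$ is self-adjoint and its spectrum consists of simple
eigenvalues $\lam_0^\beta<\lam_1^\beta<\cdots\to\infty$. The eigenfunction for $\lam_n^\beta$
is $\phi(\lam_n^\beta,\cdot)$, and it has exactly $n$ zeros in $(0,1)$.
\end{lemma}

\begin{proof}
Let $z\in\R$. Then $\phi>0$ on some interval $(0,c]$, so $\phi$ has finitely many zeros. Near
$0$ the second solution $\phi\int_x^c\phi^{-2}$ is comparable to
$\chi(x)=x^{l+1}\int_x^1s^{-2l-2}ds$. If $l\ge\frac12$, then $\chi\notin L^2$. So $\tau$ is
limit point at $0$, and only multiples of $\phi$ are square integrable solutions.

If $l<\frac12$, then $\chi\in L^2$ and $\tau$ is limit circle. By variation of constants, every
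$f$ in the maximal domain is $O(\chi)$ near $0$. Thus \eqref{vprime} gives
\[
W(\phi,f)+v\,x^l\big((l+1)f-xf'\big)=-x^{l+1}v'f
=O\left(\int_0^xK(1,y)|q(y)-z|\,dy\right)\to0.
\]
Hence the first condition in \eqref{bc} is equivalent to $W(\phi,f)\to0$, and the only
solutions of $\tau f=zf$ satisfying it are multiples of $\phi$. Now apply (W) and (S).
\end{proof}

The Dirichlet eigenvalues are $\mu_n=\lam^\infty_{n-1}$, $n\ge1$. For $q=0$ the solution
$\phi(k^2,x)$ is a multiple of $\sqrt x\,J_{l+1/2}(kx)$, so that $\mu_n=(j_{l+1/2,n})^2$. As in
\cite{kst}, the value of $\lam_n^\beta$ for $q=0$ and $\beta\in\R$ is denoted by
$(j^\beta_{l+1/2,n})^2$. Bessel functions play no role beyond this notation.

For $k\ge1$ define the Pr\"ufer radius $r>0$ and the continuous angle $\theta$ by
\[
\phi(k^2,x)=r(k,x)\sin\theta(k,x),\qquad \phi'(k^2,x)=k\,r(k,x)\cos\theta(k,x),
\]
with $\theta\in(0,\pi)$ for small $x$. Differentiation gives
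\be\label{pruefer}
\theta'=k-\frac Vk\sin^2\theta,\qquad (\log r)'=\frac{V}{2k}\sin2\theta.
\ee
We write $\phi_0$, $v_0$, $r_0$, $\theta_0$ when $q=0$. These functions exist for all $x>0$,
and \eqref{volterra} shows $v_0(k^2,x)=v_0(1,kx)$. Hence, with $\Theta=\theta_0(1,\cdot)$,
\be\label{Theta}
\theta_0(k,x)=\Theta(kx),\qquad
\Theta'(t)=1-\frac{l(l+1)}{t^2}\sin^2\Theta(t)\to1\quad\text{as } t\to\infty.
\ee

We can now prove the main result.

\begin{theorem}\label{thmev}
Assume Hypothesis~\ref{hyp} and let $\beta\in\R$. Then, as $n\to\infty$,
\[
\sqrt{\mu_n}=j_{l+\frac12,n}+O(\delta(n)),\qquad
\sqrt{\lam_n^\beta}=j^\beta_{l+\frac12,n}+O(\delta(n)).
\]
In particular, both errors are $O\big(\int_0^1\frac{y\ti q(y)}{1+ny}\,dy\big)$.
\end{theorem}

\begin{proof}
{\em Step 1: The size of $\phi$.} Let $k$ be large. Since $\E^{1/4}<\frac32$, estimate
\eqref{vbound} gives $\frac12\le v(k^2,y)\le\frac32$ for $y\le1/k$. Consequently
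\be\label{inner}
0<\phi(k^2,y)\le3(ky)^{l+1}\,r(k,1/k),\qquad 0<y\le1/k.
\ee
On the remaining interval we have
\be\label{Vint}
\frac1k\int_{1/k}^1|V(y)|\,dy\le|l(l+1)|+\int_0^1y|q(y)|\,dy,
\ee
so \eqref{pruefer} shows $r(k,y)\le C\,r(k,x)$ for all $x,y\in[1/k,1]$. Together with
\eqref{inner} and $|\phi|\le r$ this yields
\be\label{envelope}
|\phi(k^2,y)|\le C\min(1,ky)^{l+1}\,r(k,x),\qquad 0<y\le1,\quad 1/k\le x\le1.
\ee
The same holds for $\phi_0$ and $r_0$.

{\em Step 2: Comparison of the angles.} Put $\Delta=\theta-\theta_0$. By \eqref{lagrange},
\be\label{sine}
-k\,r\,r_0\sin\Delta=W(\phi_0,\phi)=\int_0^xq\,\phi_0\,\phi\,dy,
\ee
and inserting \eqref{envelope} gives
\[
|\sin\Delta(k,x)|\le C\delta(k),\qquad 1/k\le x\le1.
\]
By \eqref{inner}, both $\theta(k,1/k)$ and $\theta_0(k,1/k)=\Theta(1)$ lie in $(0,\pi)$. So
$\Delta(k,1/k)$ lies in the fixed interval $I=(-\Theta(1),\pi-\Theta(1))$. As soon as
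$C\delta(k)<\sin\Theta(1)$, the continuous function $\Delta(k,\cdot)$ cannot reach an endpoint
of $I$ on $[1/k,1]$, and thus stays in $I$. Since $\overline I\subset(-\pi,\pi)$, we have
$|t|\le C|\sin t|$ on $I$. Taking $x=1$ we obtain
\be\label{phase}
\theta(k,1)=\Theta(k)+O(\delta(k)).
\ee

{\em Step 3: The eigenvalues.} Let $\beta\in\R\cup\{\infty\}$. For large $n$ put
$k_n=(\lam_n^\beta)^{1/2}$, and let $j_n$ be the same number for $q=0$. Since
$\tan\theta=k\phi/\phi'$, the angle crosses a multiple of $\pi$ upwards at each zero of $\phi$.
Thus Lemma~\ref{lemsa} gives $\theta(k_n,1)\in(n\pi,(n+1)\pi]$, and the boundary condition at
$1$ becomes
\[
\theta(k_n,1)=\big(n+\tfrac12\big)\pi+\arctan(\beta/k_n),
\]
where $\arctan\infty=\frac\pi2$. Set $F(k)=\Theta(k)-\arctan(\beta/k)$. Then, by \eqref{phase},
\[
F(j_n)=\big(n+\tfrac12\big)\pi=F(k_n)+O(\delta(k_n)).
\]
By \eqref{Theta} we have $F'(k)\to1$. Hence $k_n/n\to\pi$, and the mean value theorem gives
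$k_n-j_n=O(\delta(k_n))$. Finally, $n\le k_n\le4n$ implies $\delta(k_n)\le4^{2l+2}\delta(n)$.
The last claim follows from \eqref{compare} and $|q|\le\ti q$.
\end{proof}

\begin{remark}
For every $l\ge-\frac12$ the error is $O(n^{-1})$ if $q\in L^1(0,1)$, and $O(n^{-1}\log n)$ if
$q(x)-\gam/x\in L^1(0,1)$ for some $\gam\in\R$. At $l=-\frac12$ the weight in \eqref{kstbound}
costs up to one more factor $\log n$ in both cases. For example, \cite[Sect.~2]{xybx} works
with the remainder $O(n^{-1}\log n)$ for $l=-\frac12$ and $q\in L^1(0,1)$.
\end{remark}

We turn to the inverse problem. Let $\psi^\beta(z,x)$ be the solution of $\tau f=zf$ whose
initial data $(f(1),f'(1))$ are $(1,-\beta)$ if $\beta\in\R$ and $(0,-1)$ if $\beta=\infty$. Put
\[
D^\beta(z)=W(\psi^\beta,\phi)=\begin{cases}\phi'(z,1)+\beta\phi(z,1),&\beta\in\R,\\
\phi(z,1),&\beta=\infty.\end{cases}
\]
From \eqref{lagrange} we get
\be\label{herglotz}
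\im\big(\phi'(z,x)\overline{\phi(z,x)}\big)=-\im(z)\int_0^x|\phi(z,y)|^2dy.
\ee
So neither $\phi(z,x)$, $0<x\le 1$, nor $D^\beta(z)$ vanishes for nonreal $z$, and the zeros of
$D^\beta$ are precisely the $\lam_n^\beta$. Define $b_n\ne0$ and the norming constants
$\gam_n^\beta$ by
\[
\phi(\lam_n^\beta,x)=b_n\psi^\beta(\lam_n^\beta,x),\qquad
(\gam_n^\beta)^{-1}=\int_0^1\psi^\beta(\lam_n^\beta,x)^2dx.
\]
Again by \eqref{lagrange},
$b_nD^\beta(z)=(\lam_n^\beta-z)\int_0^1\phi(\lam_n^\beta,y)\phi(z,y)\,dy$. Letting
$z\to\lam_n^\beta$ gives
\be\label{Ddot}
\frac{dD^\beta}{dz}(\lam_n^\beta)=-\frac{b_n}{\gam_n^\beta}.
\ee
In particular, the zeros of $D^\beta$ are simple.

The normalizations of $\phi$ and $\gam_n^\beta$ in \cite{kst} differ from ours by factors
independent of $n$. (For $\beta\in\R$ we refer to the second formula for $\gam_n^\beta$ given
there, as the denominator in the first is misprinted.) We therefore allow such factors in the
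statement.

\begin{theorem}\label{thmuniq}
Assume Hypothesis~\ref{hyp} and fix $\alpha\ne\beta$ in $\R\cup\{\infty\}$. Then $l$ and $q$
are uniquely determined by the eigenvalues $\lam_n^\beta$, $n\ge0$, together with any one of
the following sequences:
\begin{enumerate}
\item[(i)] the eigenvalues $\lam_n^\alpha$;
\item[(ii)] the norming constants $\gam_n^\beta$;
\item[(iii)] the values $\phi(\lam_n^\beta,1)$ if $\beta\ne\infty$, or the values
$\phi'(\lam_n^\beta,1)$ if $\beta\ne0$.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)} it is enough to know the sequence up to a nonzero constant factor.
\end{theorem}

\begin{proof}
Let $(\hat l,\hat q)$ have the same data as $(l,q)$, and mark the associated objects with a
hat. We omit the superscript $\beta$. By Lemma~\ref{lemapp}, $D$ and $\hat D$ have order at
most $\frac12$. By Hadamard's theorem such a function is determined by its zeros up to a
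constant factor, so $\hat D/D$ is constant.

In each of the three cases we have $\hat b_n=c\,b_n$ with $c\ne0$ independent of $n$. In case
(iii) this is the assumption, and in case (ii) it follows from \eqref{Ddot}. In case (i) the
quotient $\hat D^\alpha/D^\alpha$ is constant as well, and
$D^\alpha(\lam_n)=b_nW(\psi^\alpha,\psi^\beta)$, where the Wronskian is a nonzero number
depending only on $\alpha$ and $\beta$.

Now fix $x\in(0,1)$ and consider
\[
E(z,x)=\frac{c\,\phi(z,x)\hat\psi(z,x)-\hat\phi(z,x)\psi(z,x)}{D(z)}.
\]
The numerator vanishes at every $\lam_n$. Hence $E$ is entire in $z$, and it has order at most
$\frac12$ because its numerator and denominator do. Since $\hat D/D$ is constant,
\eqref{asym} shows $E=O(|z|^{-1/2})$ along the imaginary axis. By the
Phragm\'en--Lindel\"of principle, an entire function of order less than one which is bounded on
a line is constant (see \cite{lev} for these facts on entire functions). Thus $E\equiv0$.

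Fix a nonreal $z$. We have shown $c\,\hat\psi/\hat\phi=\psi/\phi$ on $(0,1)$, and
differentiating in $x$ gives $c\,\hat D/\hat\phi^2=D/\phi^2$. So $\hat\phi$ is a constant
multiple of $\phi$, and $\hat V=V$ almost everywhere. Then
$\big(l(l+1)-\hat l(\hat l+1)\big)/x=x(\hat q-q)$ is integrable. This forces $\hat l=l$ and
hence $\hat q=q$.
\end{proof}

\begin{remark}
The boundary parameters need not be known in advance. If the second operator has its own
parameters $\hat\alpha\ne\hat\beta$, we still get $\hat b_n=c\,b_n$, and the rest of the proof
is unchanged unless exactly one of $\beta$, $\hat\beta$ is infinite. That case cannot occur.
Indeed, for $\beta=\infty\ne\hat\beta$, \eqref{asym} and the Phragm\'en--Lindel\"of principle
give $E(z,x)=c/2$ for all $x\in(0,1)$, whereas $E(z,x)\to c$ as $x\to1$ for nonreal $z$.
\end{remark}

\appendix

\section{Some estimates for complex energies}

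Here we supply the standard estimates used in the proof of Theorem~\ref{thmuniq}. Let
$\kappa=\sqrt{-z}$ with $\re\kappa\ge0$, and write $f\sim g$ if $f/g\to1$.

\begin{lemma}\label{lemapp}
Assume Hypothesis~\ref{hyp}. For $x\in(0,1]$ the entire functions $\phi(\cdot,x)$,
$\phi'(\cdot,x)$, and $\psi^\beta(\cdot,x)$ have order at most $\frac12$. For $x\in(0,1)$ and
$z\to\infty$ along the imaginary axis,
\be\label{asym}
\psi^\beta(z,x)\sim\tfrac12\kappa^{-\sigma}\E^{\kappa(1-x)},\qquad
\frac{\phi(z,x)}{D^\beta(z)}\sim\kappa^{\sigma-1}\E^{-\kappa(1-x)},
\ee
where $\sigma=0$ if $\beta\in\R$ and $\sigma=1$ if $\beta=\infty$.
\end{lemma}

\begin{proof}
Fix $a\in(0,x)$, let $k=|\kappa|\ge1/a$, and put $N=|f|+|f'|/k$ for a solution $f$ of
$\tau f=zf$. For $s,t\in[a,1]$, variation of constants gives
\be\label{voc}
f(t)=f(s)\cosh\kappa(t-s)+\frac{f'(s)}{\kappa}\sinh\kappa(t-s)
+\int_s^t\frac{\sinh\kappa(t-y)}{\kappa}V(y)f(y)\,dy.
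\ee
Since $V\in L^1(a,1)$, Gronwall's inequality shows that the integral is
$O\big(k^{-1}N(s)\E^{|t-s|\re\kappa}\big)$, and so is its $t$-derivative divided by $\kappa$.
Taking $s=1$ proves the claims about $\psi^\beta$.

Now let $f=\phi$. By \eqref{vbound} and \eqref{vprime}, both $v(z,y)$ and $yv'(z,y)$ are
bounded for $y\le1/k$, uniformly in $z$. Hence $N(1/k)\le C$. From $N'\le(k+|V|/k)N$ and
\eqref{Vint} we get $N(x)\le C\E^{k}$, which is the claim about the order.

Finally, let $z\to+\I\infty$; the other direction follows by conjugation. Then
$\arg\kappa=-\pi/4$, and $\phi'(z,a)/\phi(z,a)$ lies in the lower half-plane by
\eqref{herglotz}. So the two summands of $A=\phi(z,a)+\phi'(z,a)/\kappa$ enclose an angle of
at most $3\pi/4$, and therefore $|A|\ge\cos(3\pi/8)N(a)$. Now \eqref{voc} with $s=a$ yields
\[
\phi(z,t)\sim\frac{\phi'(z,t)}{\kappa}\sim\frac A2\,\E^{\kappa(t-a)},\qquad a<t\le1.
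\]
Using this at $t=x$ and $t=1$ gives the second formula in \eqref{asym}.
\end{proof}

\end{document}
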